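\documentclass[11pt,reqno]{amsproc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand\e{{\rm e}}
\newcommand\dd{{\rm d}}
\newcommand\de{\partial}
\newcommand\RR{{\mathbb R}}
\newcommand\DD{{\mathbb D}}
\newcommand\cG{{\mathcal G}}
\newcommand\cM{{\mathcal M}}
\newcommand\cO{{\mathcal O}}
\newcommand\cS{{\mathcal S}}
\newcommand\cX{{\mathcal X}}
\newcommand\sfA{{\mathsf A}}
\newcommand\sfE{{\mathsf E}}
\newcommand\sfF{{\mathsf F}}
\newcommand\sfQ{{\mathsf Q}}
\newcommand\sfS{{\mathsf S}}
\newcommand\sfe{{\mathsf e}}
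\newcommand\sfm{{\mathsf m}}
\newcommand\ind{{\mathbf 1}}
\newcommand\av[1]{\langle #1\rangle}

\begin{document}

\title[Concavity of the maximal entropy in the disk]{Concavity of the maximal entropy for one-signed vorticity in the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q31, 35J61, 82B26, 49Q22}
\keywords{Euler equations, Miller--Robert--Sommeria theory, equivalence of ensembles, Gibbs states, Schr\"odinger system}

\begin{abstract}
Coti Zelati and Delgadino proved that the maximal Boltzmann entropy of a vortex patch in a disk is a strictly concave function of the energy. We prove strict concavity for every bounded one-signed initial vorticity and for the mixing entropy of Miller, Robert and Sommeria, in which all Casimirs are constrained. There is exactly one Gibbs state at each temperature, and the maximal entropy is real analytic. Uniqueness extends to vorticity of any sign in an optimal range of angular velocities. We also prove concavity for one-signed data and a class of Casimir entropies that contains Boltzmann's. Concavity can fail if the vorticity has a small negative part, if the disk is replaced by a long domain, or if one uses Turkington's entropy.
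\end{abstract}

\maketitle
\tableofcontents

\section{Statistical equilibria of two-dimensional perfect fluids}

In a smooth, bounded, simply connected domain $\Omega\subset\RR^2$, the vorticity of a perfect incompressible fluid solves
\begin{equation}\tag{E}
\de_t\omega+\nabla^\perp\psi\cdot\nabla\omega=0,\qquad \Delta\psi=\omega,\qquad \psi|_{\de\Omega}=0,\qquad \omega|_{t=0}=\omega^{in}.
\end{equation}
For bounded data the solution is global and unique \cite{Yud}. It conserves the \emph{kinetic energy}
\[
\sfE(\omega)=\frac12\int_\Omega|\nabla\psi|^2\,\dd x,
\]
as well as the law $\gamma$ of the vorticity under the probability measure $\dd\mu=\dd x/|\Omega|$. Throughout, $\omega^{in}$ is bounded and nonconstant. We write $K$ for the support of $\gamma$, $y_-<y_+$ for its extreme points, and $\sfm$ for the mean of $\gamma$.

Weak-$*$ limits of the solution lie in the weak-$*$ closure $\cO_{in}$ of the orbit of $\omega^{in}$ under area preserving diffeomorphisms. This is the convex, weak-$*$ compact set
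\begin{equation}\label{eq:orbit}
\cO_{in}=\Big\{\omega\in L^\infty:\ \int\chi(\omega)\,\dd\mu\le\int\chi\,\dd\gamma\ \text{ for all convex }\chi:\RR\to\RR\Big\},
\end{equation}
see \cite{DD}. The energy is weak-$*$ continuous, so it maps $\cO_{in}$ onto an interval $[\sfe_{min},\sfe_{max}]$. Statistical theories select, at each energy level, the states that maximize an entropy.

\subsection{The mixing entropy}
In the theory of Miller, Robert and Sommeria \cite{Mil,Rob,RS}, a state records the proportion of each vorticity level $y\in K$ found near each point $x$. A \emph{macrostate} is a function $\rho\ge0$ on $\Omega\times K$ such that
\begin{equation}\label{eq:marg}
\int_K\rho(x,y)\,\dd\gamma(y)=1\quad\mu\text{-a.e.},\qquad \int_\Omega\rho(x,y)\,\dd\mu(x)=1\quad\gamma\text{-a.e.}
\end{equation}
The second condition expresses the conservation of all Casimirs. We denote the set of macrostates by $\cM$. The \emph{coarse-grained vorticity} and the \emph{mixing entropy} of $\rho$ are
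\[
\bar\rho(x)=\int y\rho(x,y)\,\dd\gamma(y),\qquad \sfS(\rho)=-\iint\rho\log\rho\,\dd\mu\,\dd\gamma\in[-\infty,0].
\]
By Jensen's inequality, $\bar\rho\in\cO_{in}$. The maximal entropy is
\begin{equation}\label{eq:S}
\cS(\sfe)=\sup\{\sfS(\rho):\ \rho\in\cM,\ \sfE(\bar\rho)=\sfe\}.
\end{equation}
A simpler model fixes a concave function $f$ and considers
\begin{equation}\label{eq:Sf}
\cS_f(\sfe)=\sup\{\sfS_f(\omega):\ \omega\in\cO_{in},\ \sfE(\omega)=\sfe\},\qquad \sfS_f(\omega)=\int f(\omega)\,\dd\mu .
\end{equation}
For a vortex patch $\omega^{in}=\ind_B$, one has $\cS=\cS_f-f(\sfm)$ with the Fermi--Dirac function
\begin{equation}\label{eq:FD}
f(z)=-z\log z-(1-z)\log(1-z).
\end{equation}

Concavity of the maximal entropy governs the equivalence of the microcanonical and canonical ensembles \cite{EHT}. For point vortices in the unit disk $\DD$ it was proved in \cite{CLMP}, and Berman \cite{Ber} proved it for a large class of mean field interactions with one species of particles. For a vortex patch in $\DD$ the question goes back to \v{S}ver\'ak \cite{Sve}. Coti Zelati and Delgadino \cite[Theorems 2 and 3]{CD} answered it for $f(z)=-z\log z$. They showed that $\sfS_f-\beta\sfE$ has a unique maximizer for every $\beta\in\RR$, and deduced that $\cS_f$ is strictly concave.

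\subsection{Main result for one-signed vorticity}
Let $\Omega=\DD$. Here the \emph{angular momentum}
\[
\sfA(\omega)=-\frac12\int_\DD(1-|x|^2)\,\omega\,\dd x
\]
is also conserved, and we introduce the free energy
\[
\sfF_{\beta,\alpha}(\rho)=\sfS(\rho)-\beta\sfE(\bar\rho)-\alpha\sfA(\bar\rho).
\]
Its critical points are the \emph{Gibbs states} with parameters $(\beta,\alpha)$. By definition, these are the macrostates of the form
\begin{equation}\label{eq:gibbs}
\rho(x,y)=\e^{yz(x)-g(x)-h(y)},\qquad \Delta z=\pi(\beta\bar\rho-2\alpha),\qquad z|_{\de\DD}=0,
\end{equation}
with $g$ and $h$ measurable. Problem \eqref{eq:S} corresponds to $\alpha=0$. Our main result solves it for all one-signed data. By symmetry, we state it for $\omega^{in}\ge0$.

\begin{theorem}\label{thm:main}
Let $\omega^{in}\in L^\infty(\DD)$ be nonnegative and nonconstant. Then $\cS$ is real analytic on $(\sfe_{min},\sfe_{max})$, with $\cS''<0$. Moreover:
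\begin{enumerate}[label=(\alph*)]
\item For each $\beta\in\RR$ there is exactly one Gibbs state $\rho_\beta$ with parameters $(\beta,0)$. It is the unique maximizer of $\sfF_{\beta,0}$.
\item The map $\beta\mapsto\sfE(\bar\rho_\beta)$ is a decreasing analytic diffeomorphism from $\RR$ onto $(\sfe_{min},\sfe_{max})$.
\item At the energy $\sfe=\sfE(\bar\rho_\beta)$, the state $\rho_\beta$ is the unique maximizer in \eqref{eq:S}, and $\cS'(\sfe)=\beta$. In particular, $\cS$ is maximal at $\sfe_\star=\pi\sfm^2/16$.
\item The vorticity $\bar\rho_\beta$ is radial. It is strictly decreasing in $|x|$ if $\beta<0$, and strictly increasing if $\beta>0$.
\end{enumerate}
\end{theorem}

The distribution $\gamma$ is otherwise arbitrary: it may be discrete, continuous or singular. Since (a) concerns all critical points, the theorem rules out metastable Gibbs states as well as phase transitions.

For $\beta$ above a negative threshold, determined by the first Dirichlet eigenvalue, uniqueness follows from concavity of the free energy; see \cite{RS} and \cite[Section 2.3]{CB}. Below that threshold, we know of no earlier uniqueness theorem in the disk for a general distribution $\gamma$. Numerical methods for the fully constrained problem, on the sphere, are developed in \cite{RI}.

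The proof in \cite{CD} transports one density radially onto another. With several vorticity levels, transporting each level separately destroys the first constraint in \eqref{eq:marg}. Moreover, the relation between $\bar\rho$ and $z$ depends on the unknown function $h$, so one cannot work with a fixed $f$. We prove instead that the second variation of the free energy is negative at \emph{every} radial Gibbs state (Proposition \ref{prop:key}). Uniqueness then follows by continuation from infinite temperature, a scheme familiar from the mean field equation \cite{Suz}.

\subsection{On the role of the angular momentum}
The sign of the vorticity only matters relative to the rotating frame in which the Gibbs state is steady. That frame has angular velocity $\alpha/\beta$.

\begin{theorem}\label{thm:rot}
Let $\omega^{in}\in L^\infty(\DD)$ be nonconstant and of any sign. Assume that
\begin{equation}\label{eq:adm}
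\beta\ge0,\qquad\text{or}\qquad \beta<0\ \text{ and }\ \frac{2\alpha}{\beta}\notin(y_-,y_+).
\end{equation}
Then there is exactly one Gibbs state with parameters $(\beta,\alpha)$. It is radial and is the unique maximizer of $\sfF_{\beta,\alpha}$. Hence it is the unique maximizer of $\sfS$ among macrostates with its energy and angular momentum.

If instead $2\alpha/\beta=\sfm$ and $\beta$ is sufficiently negative, there are at least two Gibbs states.
\end{theorem}

Since $\sfm$ can be any point of $(y_-,y_+)$, condition \eqref{eq:adm} is the best possible in terms of the range of $\omega^{in}$. The same thresholds appear in the radial symmetry theorems for rotating solutions in \cite{GPSY,FWZ}.

\subsection{On Casimir entropies}
The result of \cite{CD} also extends within the model \eqref{eq:Sf}, to arbitrary nonnegative data and to many entropies.

\begin{theorem}\label{thm:cas}
Let $\Omega=\DD$ and $0\le\omega^{in}\le L$. Let $f\in C([0,L])$ be strictly concave, and assume that
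\begin{equation}\label{eq:H}
H(\zeta):=\e^{\zeta}\big(f(\e^{-\zeta})-f(0)\big)\quad\text{is concave on }[-\log L,\infty).
\end{equation}
For every $\beta\in\RR$, the functional $\sfS_f-\beta\sfE$ has a unique maximizer in $\cO_{in}$. It is radial, nonincreasing if $\beta\le0$ and nondecreasing if $\beta\ge0$.

For every $\sfe\in[\sfe_{min},\sfe_{max}]$, problem \eqref{eq:Sf} has a unique maximizer. The function $\cS_f$ is strictly concave on this interval, is maximal at $\sfe_\star$, and equals $\sfS_f(\omega^{in})$ at both endpoints.
\end{theorem}

For $f(z)=-z\log z$ we have $H(\zeta)=\zeta$, so \cite[Theorems 2 and 3]{CD} are the special case $\omega^{in}=\ind_B$. Condition \eqref{eq:H} also holds for $f(z)=-z^p$ with $p>1$. It holds for \eqref{eq:FD} as well, where $H(\zeta)=\zeta+1-\sum_{n\ge1}\e^{-n\zeta}/(n^2+n)$.

The proof uses McCann's displacement interpolation \cite{McC} in the variable $\log|x|$. Related radial transport arguments appear in \cite{CC,CCH,CD}, and convexity in $\log|x|$ is central to \cite{Ber}. The additional point here is to keep the interpolant inside $\cO_{in}$.

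\subsection{On the sharpness of the hypotheses}
None of the assumptions on the sign, the domain and the entropy can simply be dropped.

\begin{theorem}\label{thm:fail}
The maximal entropy is not concave on $(\sfe_{min},\sfe_{max})$ in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item The entropy is $\cS$, the domain is $\DD$, $\int\omega^{in}=0$ and $\int(\omega^{in})^3\ne0$.
\item The entropy is $\cS$, or $\cS_f$ with $f(z)=-z\log z$. The datum is a patch of area $1$, the domain satisfies $\DD\subset\Omega\subset\RR\times(-1,1)$, and $|\Omega|$ exceeds an absolute constant.
\item The entropy is $\cS_f$, where $f\in C^1((0,1))$ is concave, is extended to $[0,1]$ by its limits, and satisfies $f'(z)\sim cz^{p-1}$ as $z\to0$ for some $c>0$ and $p\in[0,1)$. The datum is a patch in $\DD$ of sufficiently small area.
\end{enumerate}
\end{theorem}

Part (a) applies to $\omega^{in}=\ind_B-\mu(B)$ whenever $\mu(B)\ne1/2$. Thus an arbitrarily small negative part can destroy concavity. Its proof is a low-energy expansion of the kind used in \cite{CS,CB}. Part (b) is an analogue for patches of the failure of concavity for point vortices in thin rectangles \cite{CLMP}. Part (c), applied to $f(z)=z^p$, shows that Boltzmann's entropy is the exact threshold in Theorem \ref{thm:cas} among power laws.

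\begin{remark}[On Turkington's entropy]
Two alternatives to Boltzmann's entropy are suggested in \cite{CD} for patches. One is \eqref{eq:FD}. The other is due to Turkington \cite{Tur}: $f(z)$ is the largest differential entropy of a probability density on $[0,1]$ with mean $z$. The optimal density is proportional to $\e^{-\lambda y}$, where $z=\lambda^{-1}-(\e^\lambda-1)^{-1}$, and $f'(z)=\lambda\sim1/z$ as $z\to0$. So Theorem \ref{thm:fail}(c) applies with $p=0$. The concavity question for patches in the disk therefore has a positive answer for the first entropy and a negative answer for the second.
\end{remark}

\section{Free energy and Gibbs states}

From now on $\Omega=\DD$, except in Section \ref{sub:long}. We write $(\cdot,\cdot)$ for the scalar product of $L^2(\mu)$, and set $\cG=4(-\Delta)^{-1}$ with Dirichlet conditions. Then $\sfE(\omega)=\frac\pi8(\omega,\cG\omega)$ and $\sfA(\omega)=-\frac\pi2(\omega,\cG1)$. With
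\[
b=-\frac{\pi\beta}{4},\qquad a=\frac{\pi\alpha}{2},
\]
the free energy becomes
\begin{equation}\label{eq:F}
\sfF_{\beta,\alpha}(\rho)=\sfS(\rho)+\frac b2(\bar\rho,\cG\bar\rho)+a(\bar\rho,\cG1).
\end{equation}
The equation for $z$ in \eqref{eq:gibbs} reads $z=\cG(b\bar\rho+a)$. Condition \eqref{eq:adm} says that either $b\le0$, or $by+a$ does not change sign on $K$. We call such pairs $(b,a)$ \emph{admissible}.

\subsection{Radial functions and rearrangements}
We regard a radial function as a function of $s=|x|^2\in(0,1)$, or of $t=-\log s\in(0,\infty)$. Thus $\dd\mu=\dd s=\e^{-t}\dd t$ and $\Delta=4\e^t\de_t^2$. For bounded radial $\omega$, set $M_\omega(s)=\int_0^s\omega\,\dd s'$. Then
\begin{equation}\label{eq:rad}
\de_t\cG\omega=M_\omega(\e^{-t}),\qquad (\omega,\cG\omega)=\int_0^1M_\omega(s)^2\,\frac{\dd s}{s}.
\end{equation}

Let $\omega^\sharp$ and $\omega_\sharp$ be the radially nonincreasing and nondecreasing rearrangements of $\omega$. We use three classical facts. First, $M_{\omega_\sharp}\le M_\omega\le M_{\omega^\sharp}$ for radial $\omega$. Second, \eqref{eq:orbit} is equivalent to
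\begin{equation}\label{eq:major}
\omega\in\cO_{in}\quad\Longleftrightarrow\quad M_{\omega^\sharp}\le M_{(\omega^{in})^\sharp}\ \text{ on }[0,1],\text{ with equality at }s=1.
\end{equation}
Third, for bounded $\omega\ge0$,
\begin{equation}\label{eq:tal}
\sfE(\omega)\le\sfE(\omega^\sharp),\qquad\text{with equality only if }\omega=\omega^\sharp;
\end{equation}
see \cite{Tal,BM} and \cite[Section 3.1]{CD}.

\begin{lemma}\label{lem:range}
The infimum and supremum of $\sfE(\bar\rho)$ over macrostates of finite entropy are $\sfe_{min}$ and $\sfe_{max}$.
\end{lemma}

\begin{proof}
Let $\omega$ have law $\gamma$. Partition $\DD$ into finitely many sets $D_i$ of positive measure, and let $\gamma_i$ be the law of $\omega$ conditioned on $D_i$. Since $\sum_i\mu(D_i)\gamma_i=\gamma$, the function equal to $\dd\gamma_i/\dd\gamma$ on $D_i\times K$ is a bounded macrostate. Its coarse-grained vorticity on $D_i$ is the average of $\omega$ there. As the mesh tends to zero, these averages converge to $\omega$ in $L^2$. Finally, functions with law $\gamma$ are weak-$*$ dense in $\cO_{in}$.
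\end{proof}

\subsection{The Euler--Lagrange equation}
For $h\in C(K)$, let
\[
\Lambda_h(\zeta)=\log\int\e^{y\zeta-h(y)}\,\dd\gamma(y).
\]
Its first two derivatives are the mean and the variance of a measure equivalent to $\gamma$. Hence $y_-<\Lambda_h'<y_+$ and $\Lambda_h''>0$. The following facts about the Schr\"odinger system are known, see \cite{CL}. We include a proof in Appendix \ref{app}.

\begin{lemma}\label{lem:schr}
For each $z\in C(\overline\DD)$ there is exactly one macrostate $\rho_z$ of the form $\e^{yz(x)-g(x)-h(y)}$ with $g,h$ measurable. One can take $h\in C(K)$ and $g=\Lambda_h(z)$. The map $z\mapsto\log\rho_z$ is real analytic from $C(\overline\DD)$ to $C(\overline\DD\times K)$. For every $\rho\in\cM$,
\begin{equation}\label{eq:rel}
\sfS(\rho_z)+(z,\bar\rho_z)-\sfS(\rho)-(z,\bar\rho)=\iint\rho\log\frac{\rho}{\rho_z}\,\dd\mu\,\dd\gamma\ge0,
\end{equation}
with equality only if $\rho=\rho_z$.
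\end{lemma}

Thus $\bar\rho_z=\Lambda_h'(z)$, and the Gibbs states are exactly the $\rho_z$ for which
\begin{equation}\label{eq:fix}
z=\cG(b\bar\rho_z+a).
\end{equation}

\begin{lemma}\label{lem:exist}
For all $(\beta,\alpha)$, the free energy attains its maximum on $\cM$, and every maximizer is a Gibbs state.
\end{lemma}

\begin{proof}
The last two terms of \eqref{eq:F} are bounded on $\cM$, so $\sfS$ is bounded along a maximizing sequence. By the Dunford--Pettis theorem, a subsequence converges weakly in $L^1(\mu\otimes\gamma)$ to a macrostate. The entropy is weakly upper semicontinuous, and the coarse-grained vorticities converge weakly-$*$. Hence the limit is a maximizer.

Let $\rho$ be any maximizer and put $z=\cG(b\bar\rho+a)$. By the concavity of $\sfS$ and \eqref{eq:rel}, for $\theta\in(0,1)$,
\[
0\ge\sfF_{\beta,\alpha}\big((1-\theta)\rho+\theta\rho_z\big)-\sfF_{\beta,\alpha}(\rho)\ge\theta\iint\rho\log\frac\rho{\rho_z}\,\dd\mu\,\dd\gamma-C\theta^2.
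\]
Dividing by $\theta$ and letting $\theta\to0$ gives $\rho=\rho_z$.
\end{proof}

\begin{lemma}\label{lem:radial}
If $(b,a)$ is admissible and $b>0$, every solution of \eqref{eq:fix} is radial.
\end{lemma}

\begin{proof}
We have $-\Delta z=4(b\Lambda_h'(z)+a)$. The nonlinearity is smooth, so $z\in C^2(\overline\DD)$. It has a strict sign, because $y_-<\Lambda_h'<y_+$. Hence $z$ or $-z$ is positive in $\DD$. By \cite{GNN}, a positive $C^2(\overline\DD)$ solution of $-\Delta z=F(z)$, $z|_{\de\DD}=0$, with $F\in C^1$, is radial.
\end{proof}

\section{Nondegeneracy at negative temperature}

Fix a Gibbs state $\rho=\rho_z$. We call $u\in C(\overline\DD\times K)$ a \emph{variation} at $\rho$ if
\begin{equation}\label{eq:var}
\int u\rho\,\dd\gamma=0\quad\text{for all }x,\qquad\int u\rho\,\dd\mu=0\quad\text{for all }y.
\end{equation}
The second derivative of the free energy along $\rho(1+\eps u)$ is $-\sfQ(u)$, where
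\begin{equation}\label{eq:Q}
\sfQ(u)=\iint u^2\rho\,\dd\mu\,\dd\gamma-b(w,\cG w),\qquad w=\int yu\rho\,\dd\gamma.
\end{equation}
If $b\le0$, then clearly $\sfQ(u)>0$ for $u\ne0$. The case $b>0$ is the heart of the paper.

\begin{proposition}\label{prop:key}
Let $(b,a)$ be admissible with $b>0$, and let $\rho$ be a Gibbs state. Then $\sfQ(u)>0$ for every nonzero variation $u$ that is radial in $x$.
\end{proposition}

\begin{proof}
If $by+a\le0$ on $K$, we replace $(y,z,a)$ by $(-y,-z,-a)$. We then replace $(y,a)$ by $(y-y_-,a+by_-)$. Neither change affects \eqref{eq:fix} or $\sfQ$, so we may assume
\[
K\subset[0,\infty),\qquad a\ge0.
\]
By Lemma \ref{lem:radial}, $\rho$ is radial. We work in the variable $t$, and primes denote $t$-derivatives. We write $\av{\cdot}$ for the average against the probability measure $\rho(t,y)\,\dd\gamma(y)$ at fixed $t$.

\medskip
\noindent\textit{Step 1. The profile.} Set
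\[
\omega=\av{y}=\Lambda_h'(z)>0,\qquad \sigma^2=\Lambda_h''(z)>0,\qquad v=z',
\]
where the derivatives of $\Lambda_h$ are taken in its own argument. By \eqref{eq:rad} and \eqref{eq:fix},
\[
v(t)=\int_t^\infty(b\omega+a)\,\e^{-\tau}\dd\tau>0,\qquad \omega'=\sigma^2v>0.
\]
Since $b\omega+a$ is positive and strictly increasing,
\[
\kappa:=-\frac{v'}{v}=\frac{(b\omega+a)\,\e^{-t}}{v}\in(0,1).
\]
Differentiating this formula, and using $a\ge0$, we find
\begin{equation}\label{eq:kappa}
\kappa'=b\sigma^2\e^{-t}-\kappa(1-\kappa),\qquad\frac{\kappa v}{\omega}\ge b\e^{-t}.
\end{equation}

\medskip
\noindent\textit{Step 2. A multiplier.} Define the bounded, locally Lipschitz functions
\[
p=\min\{\omega v,\kappa\},\qquad q=1+\omega v-p.
\]
We claim that
\begin{equation}\label{eq:ric}
q'+pq>0\qquad\text{for a.e. }t>0.
\end{equation}
On the set $\{\omega v\le\kappa\}$ we have $q=1$. Hence $q'=0$ a.e.\ there, and $q'+pq=\omega v>0$.

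On the open set $\{\omega v>\kappa\}$ we have $p=\kappa$ and $q=1+\omega v-\kappa$. Therefore
\[
q'=\sigma^2v^2-\kappa\omega v-b\sigma^2\e^{-t}+\kappa(1-\kappa),\qquad pq=\kappa\omega v+\kappa(1-\kappa),
\]
and so
\[
q'+pq=\sigma^2\big(v^2-b\e^{-t}\big)+2\kappa(1-\kappa).
\]
On this set $v^2>\kappa v/\omega\ge b\e^{-t}$, by \eqref{eq:kappa}. This proves \eqref{eq:ric}.

\medskip
\noindent\textit{Step 3. Displacement of each level.} Let $n(t,y)=\rho(t,y)\e^{-t}$, and set
\[
N(t,y)=\int_t^\infty u(\tau,y)\,n(\tau,y)\,\dd\tau,\qquad\eta=\frac Nn.
\]
Since $\rho$ is bounded above and away from zero, $\eta$ is bounded. The constraints \eqref{eq:var} give
\begin{equation}\label{eq:eta}
\av{u}=\av{\eta}=0\quad\text{for all }t,\qquad \eta(0,y)=0\quad\text{for all }y.
\end{equation}
Moreover, $M_w(\e^{-t})=\int yN\,\dd\gamma=\e^{-t}\av{y\eta}$. Thus, by \eqref{eq:rad},
\begin{equation}\label{eq:Qt}
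\sfQ(u)=\int_0^\infty\Big(\av{u^2}-b\e^{-t}\av{y\eta}^2\Big)\e^{-t}\,\dd t.
\end{equation}

\medskip
\noindent\textit{Step 4. Completing the square.} Put $k(t,y)=yv(t)-q(t)$ and
\[
R(t)=\int k\,\frac{N^2}{n}\,\dd\gamma=\e^{-t}\av{k\eta^2}.
\]
The function $R$ is locally Lipschitz, $R(0)=0$, and $R(t)\to0$ as $t\to\infty$. We have
\[
N'=-un,\qquad \frac{n'}{n}=(y-\omega)v-1=k-p,\qquad k'=-\kappa vy-q'.
\]
Consequently $\e^tR'=\av{k'\eta^2-2k\eta u-k(k-p)\eta^2}$, which rearranges to
\begin{equation}\label{eq:square}
\av{u^2}-\e^tR'=\av{(u+k\eta)^2}+(\kappa-p)\,v\,\av{y\eta^2}+(q'+pq)\av{\eta^2}.
\end{equation}
We apply the Cauchy--Schwarz inequality twice, using \eqref{eq:eta} and $y\ge0$:
\[
\av{(u+k\eta)^2}\ge\av{u+k\eta}^2=v^2\av{y\eta}^2,\qquad\av{y\eta^2}\ge\frac{\av{y\eta}^2}{\omega}.
\]
Since $p\le\kappa$, the first two terms on the right of \eqref{eq:square} add up to at least
\[
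\Big(v^2-\frac{pv}{\omega}+\frac{\kappa v}{\omega}\Big)\av{y\eta}^2\ge b\e^{-t}\av{y\eta}^2.
\]
In the last inequality we used $p\le\omega v$ and \eqref{eq:kappa}. Now multiply \eqref{eq:square} by $\e^{-t}$ and integrate. The term $R'$ contributes nothing, and \eqref{eq:Qt} yields
\[
\sfQ(u)\ge\int_0^\infty(q'+pq)\av{\eta^2}\,\e^{-t}\,\dd t.
\]
By \eqref{eq:ric}, this is positive unless $\eta=0$. In that case $N=0$, and hence $u=0$.
\end{proof}

\begin{remark}
With the choice $p=0$, identity \eqref{eq:square} is the Bochner identity behind the Brascamp--Lieb inequality \cite{BL}, applied to each level $y$. That choice is not sufficient, because $n(\cdot,y)$ need not be log-concave.
\end{remark}

\section{Uniqueness of Gibbs states and concavity}

We first linearize $z\mapsto\rho_z$. For $\xi\in C(\overline\DD)$, let $u$ be the derivative of $\log\rho_z$ in the direction $\xi$. It has the form
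\begin{equation}\label{eq:u}
u(x,y)=y\xi(x)-\dot g(x)-\dot h(y).
\end{equation}
Differentiating \eqref{eq:marg} shows that $u$ satisfies \eqref{eq:var}. The function $w$ in \eqref{eq:Q} is the derivative of $\bar\rho_z$ in the direction $\xi$. Multiplying \eqref{eq:u} by $u\rho_z$ and integrating gives $\iint u^2\rho_z=(\xi,w)$. At a Gibbs state, therefore,
\begin{equation}\label{eq:Qlin}
\sfQ(u)=(\xi-b\cG w,\,w).
\end{equation}
If $z$ and $\xi$ are radial, so are $\rho_z$, $u$ and $w$.

\begin{proof}[Proof of Theorem \ref{thm:rot}]
Let $(b,a)$ be admissible. Let $\cX$ be $C(\overline\DD)$ if $b\le0$, and its subspace of radial functions if $b>0$. By Lemma \ref{lem:radial}, every solution of \eqref{eq:fix} lies in $\cX$. The pairs $(\theta b,\theta a)$ with $\theta\in[0,1]$ are admissible, and we consider
\[
\mathcal Z=\big\{(\theta,z)\in[0,1]\times\cX:\ z-\theta\cG(b\bar\rho_z+a)=0\big\}.
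\]
Since $y_-\le\bar\rho_z\le y_+$, these $z$ are bounded in $C^1(\overline\DD)$. Hence $\mathcal Z$ is compact.

At a point of $\mathcal Z$, the derivative of the equation in $z$ is $\xi\mapsto\xi-\theta b\cG w$, a compact perturbation of the identity on $\cX$. If $\xi$ lies in its kernel, then \eqref{eq:Qlin}, with $\theta b$ in place of $b$, gives $\sfQ(u)=0$. This forces $u=0$, trivially if $\theta b\le0$ and by Proposition \ref{prop:key} otherwise. Then $w=0$ and $\xi=0$. So the derivative is invertible.

By compactness and the implicit function theorem, the number of points of $\mathcal Z$ above $\theta$ is finite and locally constant. Above $\theta=0$ there is only $z=0$. Hence \eqref{eq:fix} has exactly one solution, which is radial by rotation invariance. By Lemma \ref{lem:exist}, the corresponding Gibbs state is the unique maximizer of $\sfF_{\beta,\alpha}$.

Finally, let $2\alpha=\beta\sfm$, that is, $a=-b\sfm$. Then $\rho\equiv1$ is a Gibbs state, with $z=0$. Up to a constant, the free energy equals
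\[
\sfS(\rho)+\frac b2\big(\bar\rho-\sfm,\cG(\bar\rho-\sfm)\big).
\]
Fix a bounded macrostate with $\bar\rho\not\equiv\sfm$, for instance $1+\eps(y-\sfm)x_1$ with $\eps$ small. For large $b$ it has larger free energy than $\rho\equiv1$. Lemma \ref{lem:exist} then provides a second Gibbs state.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $y_-\ge0$, every pair $(b,0)$ is admissible, so (a) follows from Theorem \ref{thm:rot}. Let $z$ be the solution of \eqref{eq:fix} with $a=0$, and put $\omega=\bar\rho_z>0$. By \eqref{eq:rad}, $\de_tz$ has the sign of $b$. As $\omega=\Lambda_h'(z)$ and $\Lambda_h''>0$, this proves (d).

We showed above that the linearization of \eqref{eq:fix} is invertible on radial functions. By the analytic implicit function theorem and uniqueness, $z$ and $\log\rho_z$ are analytic in $b\in\RR$. Take $\xi=\de_bz$, with the corresponding $u$ and $w=\de_b\omega$. Differentiating \eqref{eq:fix} gives $\xi-b\cG w=\cG\omega$. Hence, by \eqref{eq:Qlin},
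\[
\frac{\dd}{\dd\beta}\sfE(\bar\rho_\beta)=-\frac{\pi^2}{16}(\cG\omega,w)=-\frac{\pi^2}{16}\,\sfQ(u).
\]
Suppose that $u=0$. Evaluating \eqref{eq:u} at $y_+$ and $y_-$ and subtracting shows that $\xi$ is constant, hence zero by the boundary condition. Since also $w=0$, we get $\cG\omega=0$, which is false. Thus $\sfQ(u)>0$, and $\sfE(\bar\rho_\beta)$ has strictly negative derivative.

For every macrostate $\rho\ne\rho_\beta$, part (a) gives
\begin{equation}\label{eq:supp}
\sfS(\rho)<\sfS(\rho_\beta)+\beta\big(\sfE(\bar\rho)-\sfE(\bar\rho_\beta)\big).
\end{equation}
As $\sfS\le0$, it follows that $\beta\big(\sfE(\bar\rho_\beta)-\sfE(\bar\rho)\big)\le-\sfS(\rho)$. By Lemma \ref{lem:range}, $\sfE(\bar\rho_\beta)$ tends to $\sfe_{min}$ as $\beta\to+\infty$ and to $\sfe_{max}$ as $\beta\to-\infty$. This proves (b).

Let $\beta(\sfe)$ be the inverse of the map in (b). By \eqref{eq:supp}, $\rho_{\beta(\sfe)}$ is the unique maximizer at energy $\sfe$. So $\cS(\sfe)=\sfS(\rho_{\beta(\sfe)})$ is analytic. By \eqref{eq:supp} again, the graph of $\cS$ has a supporting line of slope $\beta(\sfe)$ at $\sfe$. Therefore $\cS'(\sfe)=\beta(\sfe)$ and $\cS''(\sfe)=\beta'(\sfe)<0$. At $\beta=0$ the Gibbs state is the constant $1$, whose energy is $\sfe_\star$ by \eqref{eq:rad}.
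\end{proof}

\section{Casimir entropies on the orbit}

This section proves Theorem \ref{thm:cas}, whose hypotheses are in force. Maximizers of $\sfS_f-\beta\sfE$ and of \eqref{eq:Sf} exist, because $\cO_{in}$ is weak-$*$ compact and $\sfS_f$ is upper semicontinuous.

\subsection{Uniqueness at negative temperature}

\begin{lemma}\label{lem:cont}
Let $\beta<0$ and let $\omega$ maximize $\sfS_f-\beta\sfE$ on $\cO_{in}$. Then $\omega$ is radial, nonincreasing, and continuous for $s\in(0,1)$. If $H$ is unbounded above, then $\omega>0$ on $(0,1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:tal}, $\omega=\omega^\sharp$. Suppose that $\omega$ jumps from $z_1$ to $z_2$ at $s_1\in(0,1)$. Replace $\omega$ on $(s_1-\eps,s_1+\eps)$ by its average over that interval. The new function lies in $\cO_{in}$, and the entropy increases by
\[
\eps\Big(2f\big(\tfrac{z_1+z_2}{2}\big)-f(z_1)-f(z_2)\Big)+o(\eps).
\]
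The function $M_\omega$ changes only on that interval, and by $O(\eps)$. So the energy changes by $O(\eps^2)$. By the strict concavity of $f$, this contradicts maximality.

Now suppose that $H$ is unbounded above, which means $f'(0+)=+\infty$, and that $\omega=0$ on $(s_0,1)$ with $s_0<1$. Passing to $(1-\theta)\omega+\theta\sfm\in\cO_{in}$ changes the energy by $O(\theta)$. By concavity, it raises the entropy by at least $(1-s_0)(f(\theta\sfm)-f(0))-C\theta$. For small $\theta$ this again contradicts maximality.
\end{proof}

For a radial nonincreasing $\omega\in\cO_{in}$, let $X:[0,\sfm]\to[0,1]$ be the inverse of $M_\omega$ restricted to the support of $\omega$. It is convex, and $X'=1/\omega(X)\ge1/L$ a.e. Let $X_{in}$ correspond to $(\omega^{in})^\sharp$. By \eqref{eq:major}, the functions obtained in this way are exactly the continuous convex $X$ with
\begin{equation}\label{eq:X}
X(0)=0,\qquad X_{in}\le X\le1.
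\end{equation}
A change of variables, and Fubini's theorem in \eqref{eq:rad}, give
\begin{equation}\label{eq:lag}
\sfS_f(\omega)=f(0)+\int_0^\sfm H(\log X')\,\dd\xi,\qquad\sfE(\omega)=-\frac\pi4\int_0^\sfm\xi\log X(\xi)\,\dd\xi.
\end{equation}
Since $f$ is strictly concave, $H$ is strictly increasing. With \eqref{eq:H}, it follows that $r\mapsto H(\log r)$ is concave.

\begin{proposition}\label{prop:casuniq}
For $\beta<0$, the maximizer of $\sfS_f-\beta\sfE$ on $\cO_{in}$ is unique.
\end{proposition}

\begin{proof}
Let $\omega_0,\omega_1$ be maximizers, with corresponding functions $X_0,X_1$. The geometric mean $Y=\sqrt{X_0X_1}$ is absolutely continuous and satisfies \eqref{eq:X}. Moreover,
\begin{equation}\label{eq:amgm}
Y'=\frac12\Big(\sqrt{X_1/X_0}\,X_0'+\sqrt{X_0/X_1}\,X_1'\Big)\ge\sqrt{X_0'X_1'}.
\end{equation}
As $Y$ need not be convex, we pass to its convex envelope $Z$. Because $X_{in}$ is convex, $X_{in}\le Z\le Y$. Hence $Z$ corresponds to some $\omega\in\cO_{in}$, and \eqref{eq:lag} gives $\sfE(\omega)\ge\frac12(\sfE(\omega_0)+\sfE(\omega_1))$.

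We have $Z'=Y'$ a.e.\ on $\{Z=Y\}$. On each component of $\{Z<Y\}$, the slope $Z'$ is the average of $Y'$. Jensen's inequality, \eqref{eq:amgm} and \eqref{eq:H} then yield
\[
\int H(\log Z')\ge\int H(\log Y')\ge\int H\Big(\frac{\log X_0'+\log X_1'}{2}\Big)\ge\int\frac{H(\log X_0')+H(\log X_1')}{2}.
\]
Since $\beta<0$ and $\omega_0,\omega_1$ are maximizers, all these inequalities are equalities. The second one forces equality a.e.\ in \eqref{eq:amgm}. Thus $(\log X_0)'=(\log X_1)'$, and $X_1=cX_0$ for a constant $c$.

Suppose $c\ne1$, say $c>1$. Then $s_0=X_0(\sfm)<1$, and $\omega_0$ vanishes on $(s_0,1)$. By Lemma \ref{lem:cont}, the function $\zeta=\log X_0'=-\log\omega_0(X_0)$ is continuous on $(0,\sfm)$ and tends to $+\infty$ at $\sfm$. Equality in the third inequality says that $H$ is affine on $[\zeta,\zeta+\log c]$ for a.e.\ $\xi$. By continuity, this holds for all large values of $\zeta$. So $H$ is affine near $+\infty$ and, being strictly increasing, is unbounded. Lemma \ref{lem:cont} now gives $\omega_0>0$, a contradiction. Hence $c=1$ and $\omega_0=\omega_1$.
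\end{proof}

\subsection{Proof of Theorem \ref{thm:cas}}
For $\beta\ge0$ the functional $\sfS_f-\beta\sfE$ is strictly concave, so its maximizer $\omega_\beta$ is unique and radial. By \eqref{eq:rad}, the nondecreasing rearrangement does not raise its energy, so $\omega_\beta$ is nondecreasing. For $\beta=0$ it is the constant $\sfm$. Together with Proposition \ref{prop:casuniq} and Lemma \ref{lem:cont}, this proves the first assertion.

We deduce concavity as in \cite[Proposition 2.1]{CD}, with a short direct argument. If $\beta_n\to\beta$, every weak-$*$ limit point of $\omega_{\beta_n}$ maximizes $\sfS_f-\beta\sfE$. Hence $\beta\mapsto\sfE(\omega_\beta)$ is continuous. Since $\sfS_f$ is bounded, this function tends to $\sfe_{min}$ and $\sfe_{max}$ as $\beta\to+\infty$ and $\beta\to-\infty$, respectively. So each $\sfe\in(\sfe_{min},\sfe_{max})$ equals $\sfE(\omega_\beta)$ for some $\beta$. Then $\omega_\beta$ is the unique maximizer at energy $\sfe$, and
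\[
\cS_f(\sfe')<\cS_f(\sfe)+\beta(\sfe'-\sfe)\qquad\text{for all }\sfe'\in[\sfe_{min},\sfe_{max}]\setminus\{\sfe\}.
\]
This gives strict concavity on the closed interval. The maximum of $\cS_f$ is attained at the energy $\sfe_\star$ of the constant $\sfm$.

It remains to treat the endpoints. By \eqref{eq:tal}, \eqref{eq:major} and \eqref{eq:rad}, the only state of energy $\sfe_{max}$ is $(\omega^{in})^\sharp$. The energy is strictly convex, so its minimizer $\omega$ is unique and radial. We have
\[
M_\omega(s)\ge M_{\omega_\sharp}(s)=\sfm-M_{\omega^\sharp}(1-s)\ge M_{(\omega^{in})_\sharp}(s)\ge0,
\]
so $\omega=(\omega^{in})_\sharp$ by \eqref{eq:rad}. Both states have entropy $\sfS_f(\omega^{in})$. \qed

\section{Failure of concavity}

We prove the three parts of Theorem \ref{thm:fail} in turn.

\subsection{Vorticity of both signs}
Let $\sfm=0$, so that $\sfe_{min}=0$. Put $m_2=\int y^2\dd\gamma$ and $m_3=\int y^3\dd\gamma\ne0$. Let $j$ be the first positive zero of the Bessel function $J_1$, and set $\lambda=j^2/(\pi m_2)$. We show that
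\begin{equation}\label{eq:low}
\limsup_{\sfe\to0^+}\frac{\cS(\sfe)}{\sfe}\le-\lambda,\qquad\text{while}\qquad\cS(\sfe)>-\lambda\sfe\quad\text{for all small }\sfe>0.
\end{equation}
These imply $\cS(\sfe)/\sfe\to-\lambda$. If $\cS$ were concave, this ratio would be nonincreasing and hence at most $-\lambda$, contradicting the second inequality.

\medskip
\noindent\textit{Upper bound.} For $\phi\in H^1_0(\DD)$ with mean $c$,
\begin{equation}\label{eq:poinc}
\int(\phi-c)^2\dd\mu\le j^{-2}\int|\nabla\phi|^2\dd\mu.
\end{equation}
Indeed, $j^2$ is both the first nonzero radial Neumann eigenvalue and the first nonradial Dirichlet eigenvalue, and we apply these to the radial and nonradial parts of $\phi$.

Let $\rho\in\cM$ have energy $\sfe$, and take $\phi=(-\Delta)^{-1}\bar\rho$. Then $(\phi-c,\bar\rho)=\int|\nabla\phi|^2\dd\mu=2\sfe/\pi$. Since $\phi$ is bounded in $C^1$, we have $\|\phi\|_\infty\to0$ as $\sfe\to0$, uniformly in $\rho$. At each $x$, Gibbs' inequality gives
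\[
\int\rho\log\rho\,\dd\gamma\ge\zeta\bar\rho-\Lambda_0(\zeta),\qquad\text{where}\quad\Lambda_0(\zeta)=\tfrac12m_2\zeta^2+O(|\zeta|^3).
\]
Choose $\zeta=\pi\lambda(\phi(x)-c)$, integrate, and use \eqref{eq:poinc}. This gives $-\sfS(\rho)\ge2\lambda\sfe-(1+o(1))\lambda\sfe$, which is the first claim in \eqref{eq:low}.

\medskip
\noindent\textit{Lower bound.} The Neumann eigenfunction $\varphi(x)=J_0(j|x|)$ has mean zero, and $\sfE(\varphi)=\pi(\varphi,\varphi)/(2j^2)$. For small $|\eps|$, the function $\rho=1+\eps y\varphi/m_2$ is a macrostate with $\bar\rho=\eps\varphi$. Taylor expansion gives
\[
\sfS(\rho)=-\lambda\,\sfE(\bar\rho)+\frac{\eps^3m_3}{6m_2^3}\int\varphi^3\dd\mu+O(\eps^4).
\]
Integrating by parts, and using $J_0'=-J_1$ and $(rJ_1)'=rJ_0$, we find
\[
\frac{j^2}2\int\varphi^3\dd\mu=\int\varphi|\nabla\varphi|^2\dd\mu=2\int_0^jrJ_0J_1^2\,\dd r=\frac43\int_0^jJ_1^3\,\dd r>0.
\]
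Giving $\eps$ the sign of $m_3$ proves the second claim in \eqref{eq:low}. \qed

\subsection{Long domains}\label{sub:long}
Let $f$ be either $-z\log z$ or \eqref{eq:FD}. In both cases
\[
0\le-z\log z\le f(z)\le-z\log z+z\qquad\text{on }[0,1].
\]
Here $\cO_{in}=\{0\le\omega\le1,\ \int\omega\,\dd x=1\}$, and it suffices to show that $\Sigma=|\Omega|\,\cS_f\ge0$ is not concave. Norms in this subsection refer to Lebesgue measure. The Poincar\'e and Sobolev inequalities in the strip give, by duality, an absolute constant $C$ such that
\begin{equation}\label{eq:sob}
\sfE(\omega)^{1/2}\le C\min\{\|\omega\|_{2},\|\omega\|_{3/2}\}.
\end{equation}
The constant state has energy $\sfe_c\le C^2/|\Omega|$, and $\Sigma(\sfe_c)\ge\log|\Omega|$. Its stream function is not constant, so it does not minimize the energy, and $\sfe_c>\sfe_{min}$. Since $\DD\subset\Omega$ and the energy increases with the domain, $\sfe_{max}$ exceeds an absolute constant $\sfe_0>0$.

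Fix $\sfe\in(0,\sfe_0)$ so small that $\delta=\sfe/(4C^2)$ satisfies $\sfe/\sfe_0<\delta^{3/4}<1$. For large $|\Omega|$ we have $\sfe_c<\sfe$, and concavity would imply
\begin{equation}\label{eq:long}
\Sigma(\sfe)\ge(1-\sfe/\sfe_0)\log|\Omega|.
\end{equation}
Let $\omega\in\cO_{in}$ have energy $\sfe$, and let $\theta=\int_{\{\omega>\delta\}}\omega\,\dd x$. Apply \eqref{eq:sob} to the parts of $\omega$ on $\{\omega\le\delta\}$ and $\{\omega>\delta\}$. This gives $\sfe^{1/2}\le C\delta^{1/2}+C\theta^{2/3}$, that is, $\theta\ge\delta^{3/4}$. Jensen's inequality for the first part then yields
\[
\int f(\omega)\,\dd x\le(1-\theta)\log|\Omega|+2+\log\frac1\delta\le(1-\delta^{3/4})\log|\Omega|+2+\log\frac1\delta.
\]
For large $|\Omega|$ this contradicts \eqref{eq:long}. \qed

\subsection{Turkington's entropy and sublinear powers}
Now $\cO_{in}=\{0\le\omega\le1,\ \int\omega\,\dd\mu=\sfm\}$, and we let $\sfm\to0$. Put $\ell(z)=\int_1^zr^{p-1}\dd r$. By the assumption on $f'$,
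\begin{equation}\label{eq:rv}
\frac{f(\sfm z)-f(\sfm)}{c\,\sfm^p}\to\ell(z)\qquad\text{locally uniformly for }z\in(0,\infty).
\end{equation}
Part (c) follows from the next proposition. Indeed, $\ell(1-\sqrt r)\sim-\sqrt r$ as $r\to0$, so this function is not concave on $(0,1)$. Three points that violate its concavity also violate that of $\cS_f$ when $\sfm$ is small.

\begin{proposition}
For $\theta\in(0,1)$, let $\sfe_\theta=\frac\pi8\theta^2\sfm^2\log(1/\sfm)$. Then
\[
\lim_{\sfm\to0}\frac{\cS_f(\sfe_\theta)-f(\sfm)}{c\,\sfm^p}=\ell(1-\theta).
\]
\end{proposition}

\begin{proof}
For the lower bound, take $\omega=1/2$ for $s<2\vartheta\sfm$, and $\omega=(1-\vartheta)\sfm/(1-2\vartheta\sfm)$ elsewhere. By \eqref{eq:rad}, its energy is $\frac\pi8\vartheta^2\sfm^2\log(1/\sfm)+O(\sfm^2)$, uniformly for $\vartheta$ near $\theta$. So we can choose $\vartheta=\vartheta(\sfm)\to\theta$ for which the energy is exactly $\sfe_\theta$. Since $|f(z)|\le C\log(1/z)$ near $0$, we get from \eqref{eq:rv}
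\[
\sfS_f(\omega)=f(\sfm)+c\,\sfm^p\big(\ell(1-\theta)+o(1)\big)+O\big(\sfm\log(1/\sfm)\big).
\]
The last term is $o(\sfm^p)$, because $p<1$.

For the upper bound, fix $0<\delta<\theta'<\theta$. Let $\omega\in\cO_{in}$ have energy $\sfe_\theta$, and put $M=M_{\omega^\sharp}\le\min\{s,\sfm\}$. Use \eqref{eq:tal}, and split the integral in \eqref{eq:rad} at $s=\sfm$ and $s=\delta$:
\[
\theta^2\sfm^2\log\frac1\sfm\le\frac{\sfm^2}2+M(\delta)^2\log\frac1\sfm+\sfm^2\log\frac1\delta.
\]
Hence $M(\delta)\ge\theta'\sfm$ for small $\sfm$. By Jensen's inequality, $\sfS_f(\omega)\le J(M(\delta))$, where
\[
J(r)=\delta f\Big(\frac r\delta\Big)+(1-\delta)f\Big(\frac{\sfm-r}{1-\delta}\Big).
\]
The function $J$ is concave and maximal at $r=\delta\sfm$, so $\sfS_f(\omega)\le J(\theta'\sfm)$. By \eqref{eq:rv}, the upper limit in the statement is at most
\[
\delta\,\ell\Big(\frac{\theta'}{\delta}\Big)+(1-\delta)\,\ell\Big(\frac{1-\theta'}{1-\delta}\Big).
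\]
Let $\delta\to0$, using $p<1$ again, and then let $\theta'\to\theta$.
\end{proof}

\appendix

\section{The Schr\"odinger system}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:schr}]
Suppose that $\varrho=\e^{yz-g-h}$ is a macrostate. The first condition in \eqref{eq:marg} shows that $\e^{-h}$ is integrable and $g$ is bounded. The second then shows that $h$ is bounded. For every $\rho\in\cM$,
\[
\iint\rho\log\frac\rho\varrho\,\dd\mu\,\dd\gamma=-\sfS(\rho)-(z,\bar\rho)+\int g\,\dd\mu+\int h\,\dd\gamma.
\]
Subtracting the same identity for $\rho=\varrho$ gives \eqref{eq:rel}, with $\varrho$ in place of $\rho_z$. Thus $\varrho$ is the unique maximizer of $\sfS(\rho)+(z,\bar\rho)$, which proves uniqueness.

For existence, let $C_*(K)$ be the space of continuous functions on $K$ with zero $\gamma$-mean. Put
\[
\varrho=\e^{yz-\Lambda_h(z)-h},\qquad\Psi(z,h)=\int\varrho\,\dd\mu-1.
\]
The map $\Psi:C(\overline\DD)\times C_*(K)\to C_*(K)$ is real analytic, and $\varrho$ is a macrostate exactly when $\Psi(z,h)=0$. At such a point, $\de_h\Psi=P-I$, where
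\[
Pk(y)=\int\Big(\int\varrho(x,y)\varrho(x,y')\,\dd\mu(x)\Big)k(y')\,\dd\gamma(y').
\]
This is a symmetric Markov operator whose kernel is bounded below by a positive constant. It therefore preserves $C_*(K)$ and strictly contracts the oscillation, which is an equivalent norm on that space. So $\de_h\Psi$ is invertible, and the set of $z$ for which a solution $h$ exists is open.

Every solution satisfies $h(y)=\log\int\e^{yz-\Lambda_h(z)}\dd\mu$, so it is Lipschitz with constant $\|z\|_\infty$. By the Arzel\`a--Ascoli theorem, the same set of $z$ is closed. It contains $0$, hence it is all of $C(\overline\DD)$. Analytic dependence on $z$ follows from the implicit function theorem and uniqueness.
\end{proof}

\end{document}
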